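\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\KGL}{\mathrm{KGL}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\holim}{holim}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lema}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[equation]{Definition}
\newtheorem{obs}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

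\title{On uniqueness of characteristic classes without sheaf maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize maps from the higher algebraic $K$-groups without assuming that they are induced by maps of simplicial sheaves. On quasi-compact quasi-separated schemes, the natural maps that commute with Mayer--Vietoris boundaries are classified by the cohomology of Grassmannians. A $K_0$-linear natural map defined on a single group $K_m$ is determined by its value on one symbol. For homotopy invariant targets this holds even if the map is given only on smooth schemes. We deduce characterizations of the Adams operations, the Chern classes and the Beilinson regulator.
\end{abstract}

\maketitle

\section*{Introduction}
This paper is concerned with deciding when two maps from the higher $K$-groups of schemes to a cohomology theory are equal. Feliu \cite{Fel} gave a criterion for noetherian schemes of finite dimension. It applies to maps induced by weakly additive systems of maps of simplicial sheaves. These are determined by their values on $K_0(B_{\cdot}GL_N)$ and, for the cohomology theories of Gillet \cite{Gil}, by their values on $K_0$ of the Grassmannians.

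Stronger results are now known. For smooth schemes over a regular base, Riou \cite{Rio} identified the endomorphisms of $K$-theory in the $\A^1$-homotopy category with the natural self-maps of $K_0$, and treated other homotopy invariant targets as well. Zanchetta \cite{Zan} extended this to divisorial schemes over a regular base; see \cite{KZ} for applications. Annala and Iwasa \cite{AI}, and Annala, Hoyois and Iwasa \cite{AHI}, compared $BGL_N$ with the Grassmannians over any base and without homotopy invariance.

In all these works, a statement about $K_m$ with $m>0$ requires a map of spaces that induces the given map of groups. We remove this hypothesis. We also remove the noetherian, regularity and divisoriality assumptions.

To state the results, let $S$ be a quasi-compact quasi-separated scheme and let $\bC$ be, for instance, the category of $S$-schemes of finite presentation. By a \emph{theory} $H^*$ we mean the cohomology of a Zariski sheaf of spectra for which the sections $0$ and $\infty$ of $\PP^1$ induce the same map (Definition \ref{theory}). This includes $K$-theory and all homotopy invariant theories. An \emph{operation of degree $p$} is a family of natural maps of pointed sets
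$$\Phi_m:K_m(X)\to H^{p-m}(X),\qquad m\geq0,$$
that commute with Mayer--Vietoris boundaries. Let $\Gr_n$ be the Grassmannian of rank $n$ quotients $Q_n$ of $\cO_S^{2n}$, and put $\xi_n=[Q_n]-n$. Let $\beta=[\cO(1)]-1\in K_0(\PP^1)$. We prove the following (Theorems \ref{main} and \ref{single}).

{\itshape
\begin{enumerate}[(i)]
\item An operation is determined by the classes $\Phi_0(\xi_n+r)\in H^p(\Gr_n)$, for $n\geq0$ and $r\in\Z$. Every family of classes that is compatible in $n$ and vanishes for $n=r=0$ comes from an operation.
\item Fix one integer $m\geq0$. Suppose that $H^p$ is a presheaf of $K_0$-modules on which multiplication by $\beta$ is injective. Then a natural $K_0$-linear map $K_m\to H^p$ is determined by its value on the symbol $\{t_1,\dots,t_m\}\in K_m(S\times\Gm^m)$. If $S$ is regular, separated and of finite dimension and $H$ is homotopy invariant, the same is true for maps defined only on smooth $S$-schemes.
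\end{enumerate}}

For example, by (ii) a natural map from $K_m$ of smooth complex varieties to $\prod_jH^{2j-m}_{\mathcal D}(-,\R(j))$ that is linear over the Chern character of vector bundles is a real multiple of the Beilinson regulator. Statement (i) becomes false if the condition on $\PP^1$ is dropped, or if only smooth schemes are allowed. Statement (ii) becomes false without linearity. See \S\ref{limits}.

The proof of (i) rests on a geometric result of independent interest (Theorem \ref{cover}).

{\itshape
\begin{enumerate}[(i)]\setcounter{enumi}{2}
\item Every quasi-compact quasi-separated scheme $X$ receives a morphism of finite presentation from a quasi-affine scheme $Y$, such that $H^*(X)\to H^*(Y)$ is injective for every theory, also after any base change.
\end{enumerate}}

This takes the place of the Jouanolou--Thomason device \cite[Proposition 4.4]{WeiKH}, which needs an ample family of line bundles and a homotopy invariant theory. The closest result that we know is due to Gorinov and Kosolapov \cite{GK}, who construct affine models of separated noetherian schemes without an ample family. In (iii) the scheme $Y$ cannot be taken affine, because $H^*(-,\cO)$ is a theory.

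Some of our tools are borrowed. The use of $\PP^1$-homotopies in place of $\A^1$-homotopies comes from \cite{AHI}. The plan of \S\ref{degreezero} is Riou's. The use of singular schemes as spheres is classical in $K$-theory, see \cite{DW}.

In Section 1 we fix the sites and the theories. Section 2 contains the proof of (iii), Section 3 that of (i), and Section 4 that of (ii). Section 5 gives the applications to maps between $K$-groups. Section 6 gives those to Chern classes and regulators, and ends with the counterexamples.

\section{Cohomology theories on a Zariski site}

\subsection{Sites}
All schemes are quasi-compact and quasi-separated. Open subsets are quasi-compact, and closed subsets are complements of these. Products without a subscript are over $\Z$. We use coordinates $[z_0:z_1]$ on $\PP^1$, with $0=[1:0]$ and $\infty=[0:1]$.

We call a morphism \emph{admissible} if it is of finite presentation and has a relatively ample line bundle. Such morphisms are stable under composition and base change. A \emph{big site} over $S$ is an essentially small full subcategory $\bC$ of $S$-schemes that contains $S$ and every scheme admissible over one of its objects. Examples are the $S$-schemes of finite presentation, the separated ones among them, and the category $\bC(S)$ of admissible $S$-schemes.

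If $S$ is regular, noetherian, separated and of finite dimension, the \emph{smooth site} is the category of smooth separated $S$-schemes of finite type. It is not a big site, and it is not used before Section 4.

\subsection{Theories}
Let $F$ be a presheaf of spectra with $F(\emptyset)=0$ that sends the square of each open cover $X=U\cup V$ to a homotopy cartesian square. For $Z\subset X$ closed, put
$$H^p(X)=\pi_{-p}F(X),\qquad H^p_Z(X)=\pi_{-p}\fib\big(F(X)\to F(X\setminus Z)\big).$$
There is a Mayer--Vietoris sequence, with boundary $\partial:H^{p-1}(U\cap V)\to H^p(X)$ natural in the ordered cover. If $O\subset X$ is open, the sequence
\begin{equation}\label{supports}
H^p_{Z\setminus O}(X)\to H^p_Z(X)\to H^p_{Z\cap O}(O)\to H^{p+1}_{Z\setminus O}(X)
\end{equation}
is exact. In particular $H_Z^*(X)=H_Z^*(O)$ if $Z\subset O$ (excision).

\begin{df}\label{theory}
We say that $H$ is a \emph{theory} if, for all $X$ and $Z$, the restrictions to $0$ and to $\infty$ define the same map $H^*_{Z\times\PP^1}(X\times\PP^1)\to H^*_Z(X)$.
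\end{df}

If $H^*(X)=H^*(X\times\A^1)$ for all $X$, we say that $H$ is \emph{homotopy invariant}. It is then a theory, since $0$ and $\infty$ are both joined to $1$ by an affine line. The condition also follows from a projective bundle formula for $\PP^1$, since $\cO(1)$ is trivial on both sections.

\subsection{$K$-theory}
We write $K$ for the non-connective $K$-theory of perfect complexes. We use the following standard facts, see \cite{TT} and \cite{WeiK}.
\begin{enumerate}[(a)]
\item $K$ satisfies Zariski descent. If $X$ has an ample line bundle, $K_0(X)$ is the Grothendieck group of vector bundles.
\item $K_*(X)$ is a graded commutative ring, and $\partial$ is $K_*(X)$-linear up to sign. For a unit $u$ on $U\cap V$ we have $\partial u=[\cL]-1$, where $\cL$ is the line bundle glued by $u$.
\item $K_*(X\times\PP^1)=K_*(X)\oplus K_*(X)\beta$, also with supports. For the standard cover of $\PP^1$ and the coordinate $t$ on $\Gm$ we have $\partial t=\pm\beta$.
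\end{enumerate}
Thus $H^p=K_{-p}$ is a theory.

\section{Reduction to quasi-affine schemes}

\subsection{Faithful morphisms}
\begin{df}
An admissible morphism $Y\to X$ is \emph{faithful} if $H^*(X)\to H^*(Y)$ is injective for every theory $H$ on $\bC(X)$.
\end{df}

Faithful morphisms are stable under composition. They are stable under any base change $X'\to X$, because a theory $H$ on $\bC(X')$ gives the theory $T\mapsto H^*(T\times_XX')$ on $\bC(X)$. They are injective on cohomology with supports in any closed $Z\subset X$. Indeed, if $Z_T$ denotes the preimage of $Z$, then $T\mapsto H^*_{Z_T}(T)$ is a theory, whose cohomology with supports in $Z'$ is $H^*_{Z_T\cap Z'}(T)$.

\begin{lema}\label{descent}
If $Y\to X$ is faithful and $H$ is a theory on $\bC(X)$, then
$$H^p(X)\to H^p(Y)\rightrightarrows H^p(Y\times_XY)$$
is an equalizer.
\end{lema}
\begin{proof}
Let $G^*$ be the cohomology of the cofibre of $F(T)\to F(T\times_XY)$, for $T\in\bC(X)$. By the remarks above, $G^*_Z(T)$ is the cokernel of the injection of $H^*_Z(T)$ into the cohomology of $T\times_XY$ with supports in the preimage of $Z$. Hence $G$ is a theory, and $G^p(X)\to G^p(Y)$ is injective. This is the map
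$$H^p(Y)/H^p(X)\to H^p(Y\times_XY)/\mathrm{pr}_1^*H^p(Y)$$
induced by $\mathrm{pr}_2^*$, and the lemma follows.
\end{proof}

\subsection{Two constructions}
In this subsection all schemes are of finite type over $\Z$.

\begin{lema}\label{euler}
Let $\cL$ be a line bundle on $T$ that is trivial on open sets $T_1,\dots,T_n$ covering $T$. Let $E_j$ be the total space of $\cL^{\oplus j}$, so that $T=E_0\subset\dots\subset E_n$. For every theory on $\bC(T)$ and every closed $Z\subset T$, the restriction $H^*_Z(E_n)\to H^*_Z(T)$ is zero.
\end{lema}
\begin{proof}
Suppose first that $\cL$ is trivial, so that $E_j=E_{j-1}\times\A^1$. By excision, a class in $H_Z^*(E_j)$ extends to $E_{j-1}\times\PP^1$ with support in $Z\times\{0\}$. Enlarge the support to $Z\times\PP^1$. The restriction to $\infty$ is zero, hence so is the restriction to $0$. Thus $H_Z^*(E_j)\to H^*_Z(E_{j-1})$ vanishes.

In general put $Z_j=Z\setminus(T_1\cup\dots\cup T_j)$. By the first case, every class in the image of
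$$H^*_{Z_{j-1}}(E_{n-j+1})\to H^*_{Z_{j-1}}(E_{n-j})$$
vanishes over $T_j$. By \eqref{supports} it comes from $H^*_{Z_j}(E_{n-j})$. We conclude by induction on $j$, since $Z_n=\emptyset$.
\end{proof}

\begin{lema}\label{ample}
If $X$ has an ample line bundle $\cL$, there is a faithful morphism $Y\to X$ with $Y$ quasi-affine.
\end{lema}
\begin{proof}
Cover $X$ by $n$ open sets on which $\cL$ is trivial. Let $E$ be the total space of $(\cL^{-1})^{\oplus n}$ and let $Y$ be the complement of the zero section. On $Y$ the bundle $\cL^{-1}$ is globally generated, and $\cL$ is ample because $Y\to X$ is quasi-affine. So $\cO_Y$ is ample, that is, $Y$ is quasi-affine.

If $\alpha\in H^*(X)$ vanishes on $Y$, its pull-back to $E$ comes from $H^*_X(E)$. Restricting to the zero section, Lemma \ref{euler} gives $\alpha=0$.
\end{proof}

The second construction is a mapping cylinder. Let $g:W\to U$ be a morphism of quasi-affine schemes and let $\varphi:W\to\A^N$ be an immersion, with $N\geq1$. View $\A^N$ as the open set $x_0\neq0$ of $\PP^N$. Then $(g,\varphi)$ is an immersion of $W$ into $T=U\times\PP^N$, and $Z=\overline W\setminus W$ is closed in $T$. Let $E\supset T$ be the total space of $\cO(1)^{\oplus(N+1)}$, and put
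$$\widetilde U=E\setminus Z.$$
Then $W$ is a closed subscheme of $\widetilde U$, and $\cO(1)$ is ample on $\widetilde U$. The projection $\widetilde U\to U$ has a section, given by the vector $(x_0,0,\dots,0)$ over the point $[1:0:\dots:0]$.

\begin{lema}\label{cylinder}
For every theory on $\bC(U)$, the image of $H^p(\widetilde U)\to H^p(W)$ is contained in $g^*H^p(U)$.
\end{lema}
\begin{proof}
Let $b\in H^p(E\setminus Z)$. Its boundary in $H^{p+1}_Z(E)$ restricts to zero in $H^{p+1}_Z(T)$, by Lemma \ref{euler}. Hence $b|_{T\setminus Z}$ extends to a class $b'\in H^p(T)$. Consider the morphism $W\times\PP^1\to T$ given by $g$ and
$$[z_0:z_0\varphi_1+z_1:z_0\varphi_2:\dots:z_0\varphi_N].$$
It equals $(g,\varphi)$ at $0$. It equals $(g,c)$ at $\infty$, with $c=[0:1:0:\dots:0]$. Therefore $b|_W=g^*(b'|_{U\times c})$.
\end{proof}

\subsection{Existence of quasi-affine faithful morphisms}

\begin{theo}\label{cover}
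For every scheme $X$ there is a faithful morphism $Y\to X$ with $Y$ quasi-affine.
\end{theo}
\begin{proof}
By \cite[Theorem C.9]{TT}, $X$ is affine over a scheme of finite type over $\Z$. By base change we may assume that $X$ itself is of finite type over $\Z$. We use induction on the number of affine open sets needed to cover $X$, the affine case being trivial. So let $X=U\cup V$, where $U$ is affine and there is a faithful $V'\to V$ with $V'$ quasi-affine. By Lemma \ref{ample}, it suffices to find a faithful $Y\to X$ such that $Y$ has an ample line bundle.

\emph{Construction.} Let $W\subset V'$ be the preimage of $U\cap V$. Choose immersions of $U$ and $V'$ into affine spaces. Their coordinates together define an immersion $\varphi:W\to\A^N$. With this $\varphi$, form the cylinders $\widetilde U$ of $W\to U$ and $\widetilde V$ of $W\to V'$. Let
$$Y=\widetilde U\sqcup_W\widetilde V\longrightarrow X.$$
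The push-out along two closed immersions is a scheme \cite[Corollary 3.9]{Sch}. It is locally the spectrum of a fibre product $R_1\times_{R_0}R_2$ of surjections. As $R_1\times R_2$ is finite over this ring, $Y$ is of finite type by the Artin--Tate lemma.

\emph{Ampleness.} Let $\widetilde U_0$ and $\widetilde V_0$ be the open sets $x_0\neq0$. They contain $W$, and their union $Y_0$ is open in $Y$. Glue the trivial bundle on $Y_0$ to $\cO(1)$ on $Y\setminus W$ by means of $x_0$. This gives a line bundle $\cL$ on $Y$ with a section $x_0$ whose non-vanishing locus is $Y_0$. For $y\in Y$ we look for a section of a positive power of $\cL$ whose non-vanishing locus is an affine neighbourhood of $y$.

Let $y\in\widetilde U\setminus W$. There is such a section on $\widetilde U$ with non-vanishing locus disjoint from $W$. A power of it restricts to zero on the scheme $W$, and so extends by zero to $Y$. The case $y\in\widetilde V\setminus W$ is the same.

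Let $y\in W$. The scheme $\widetilde U_0$ is open in $U\times\A^N\times\A^{N+1}$, hence locally closed in an affine space. So there is a polynomial $f$ in the coordinates whose non-vanishing locus in $\widetilde U_0$ is affine and contains $y$. By the choice of $\varphi$, the restriction $f|_W$ is a polynomial in $\varphi_1,\dots,\varphi_N$. It therefore extends to a function $f'$ on $\widetilde V_0$. Choose $h$ on $\widetilde V_0$ and $h'$ on $\widetilde U_0$ symmetrically. Then $(fh',f'h)$ is a function on $Y_0$. Its non-vanishing locus contains $y$ and is affine, being a push-out of affine schemes along a closed subscheme. After multiplication by a high power of $x_0$, this function extends to a section over $Y$ with the same non-vanishing locus. Thus $\cL$ is ample, and in particular $Y\to X$ is admissible.

\emph{Faithfulness.} Let $\alpha\in H^p(X)$ vanish on $Y$. Since the cylinders have sections, $\alpha$ vanishes on $U$ and on $V'$, hence also on $V$. So $\alpha=\partial w$ with $w\in H^{p-1}(U\cap V)$.

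Cover $Y$ by the preimages $Y_U\supset\widetilde U$ and $Y_V\supset\widetilde V$ of $U$ and $V$. As $\alpha$ vanishes on $Y$, the pull-back of $w$ to $Y_U\cap Y_V$ is the sum of a class from $Y_U$ and a class from $Y_V$. Restrict to $W$ and apply Lemma \ref{cylinder} to both classes. We get
$$w|_W=u|_W+v|_W,\qquad u\in H^{p-1}(U),\quad v\in H^{p-1}(V').$$
So the boundary of $w-u$ in $H^p_{V\setminus U}(V)$ vanishes on $V'$. Since $V'\to V$ is faithful, this boundary is zero. Then $w-u$ extends to $V$, and $\alpha=\partial w=0$.
\end{proof}

\begin{cor}\label{extend}
Let $H$ be a theory and $G$ a presheaf of sets on a big site $\bC$. Every natural map $\theta:G\to H^p$ on the quasi-affine objects of $\bC$ extends uniquely to $\bC$.
\end{cor}
\begin{proof}
Let $x\in G(X)$ and choose $Y\to X$ as in Theorem \ref{cover}. This morphism is quasi-affine, so $Y\times_XY'$ is quasi-affine for every $Y'\to X$ in $\bC$ with $Y'$ quasi-affine. Taking $Y'=Y$, Lemma \ref{descent} shows that $\theta(x|_Y)$ descends to a unique class $\theta(x)\in H^p(X)$. For any $Y'$ we have $\theta(x)|_{Y'}=\theta(x|_{Y'})$, because this can be checked on $Y\times_XY'$. This property characterizes $\theta(x)$ and implies naturality.
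\end{proof}

\section{Characterization of operations on $K$-theory}
In this section $H$ is a theory on a big site $\bC$ over $S$.

\subsection{Maps from $K_0$}\label{degreezero}
Embed $\Gr_n$ in $\Gr_{n+1}$ by adding the first projection $\cO^2\to\cO$ to a quotient $\cO^{2n}\to Q$. Then $\xi_{n+1}$ restricts to $\xi_n$. We write $\Nat$ for natural maps of presheaves of sets.

\begin{prop}\label{kzero}
The map $\theta\mapsto(\theta(\xi_n+r))_{r,n}$ is a bijection
$$\Nat(K_0,H^p)\longrightarrow\prod_{r\in\Z}\varprojlim_nH^p(\Gr_n).$$
\end{prop}
\begin{proof}
By Corollary \ref{extend}, it is enough to determine and to construct $\theta$ on quasi-affine $X$. Decomposing $X$, we may assume that all ranks are constant. Vector bundles on $X$ are globally generated. So every $x\in K_0(X)$ has the form $[E]-\rk E+r$. Moreover, for large $n$ there is a morphism $f:X\to\Gr_n$ with $f^*Q_n\cong E\oplus\cO^{n-\rk E}$. Then $x=f^*(\xi_n+r)$, which proves injectivity.

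For surjectivity, let $a=(a_n)\in\varprojlim H^p(\Gr_n)$ and put $a(E)=f^*a_n$. We first check that this does not depend on $f$. Since the $a_n$ are compatible, we need only compare two surjections $q,q':\cO^{2n}\to Q$. In $\Gr_{3n}$, after a fixed permutation of the basis, they become $(q,0)\oplus\mathrm{id}$ and $(q',0)\oplus\mathrm{id}$. The surjection
$$(z_0q,z_1q')\oplus\mathrm{id}:\ \cO^{4n}\oplus\cO^{2n}\to Q(1)\oplus\cO^{2n}$$
on $X\times\PP^1$ joins $(q,0)\oplus\mathrm{id}$ to $(0,q')\oplus\mathrm{id}$. The case $q=q'$ joins the latter to $(q',0)\oplus\mathrm{id}$. Thus $a(E)$ is well defined and natural in $X$, and $a(E\oplus\cO)=a(E)$.

If $\mathcal E$ is a vector bundle on $X\times\PP^1$, then $a(\mathcal E_0)=a(\mathcal E_\infty)$. Indeed, $\cO(1)$ is ample on $X\times\PP^1$, so some $\mathcal E(k)\oplus\cO^l$ is pulled back from a Grassmannian $\Gr_n$.

Write $E_1\sim E_2$ if $a(E_1\oplus G)=a(E_2\oplus G)$ for all vector bundles $G$. The equivalence classes form a commutative monoid. Given an exact sequence $0\to E'\xrightarrow{\iota}E\to E''\to0$, the cokernel of $(\iota,z_1):E'\to E\oplus E'(1)$ is a vector bundle on $X\times\PP^1$. Its fibres at $0$ and $\infty$ are $E'\oplus E''$ and $E$. Hence $E\sim E'\oplus E''$. In particular, for every $G$ there is a $G'$ with $G\oplus G'\sim\cO^k$. Since $\cO$ can be cancelled, the monoid is cancellative. It thus embeds in its group completion, which receives a homomorphism from $K_0(X)$. It follows that $a(E)$ depends only on $[E]-\rk E$.

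Given $(a^{(r)})_{r\in\Z}$, define $\theta([E]-\rk E+r)=a^{(r)}(E)$, and extend $\theta$ to $\bC$. The equality $\theta(\xi_n+r)=a_n^{(r)}$ holds on every quasi-affine scheme over $\Gr_n$. By Theorem \ref{cover} it holds on $\Gr_n$.
\end{proof}

\subsection{Suspension by a singular curve}
For $k=2,3$, let $\Gamma_k\subset\PP^{k+1}$ be the curve with equations
$$x_0x_1=y_1^2+\dots+y_k^2,\qquad y_iy_j=0\quad(i\neq j).$$
It is the union of $k$ conics $L_i\cong\PP^1$, which meet at the points $0$ and $\infty$. The open set $A=\{x_0\neq0\}$ is the union of the coordinate axes $A_i=L_i\setminus\{\infty\}$ of $\A^k$. Likewise $B=\{x_1\neq0\}$ is the union of the axes $B_i=L_i\setminus\{0\}$. The intersection $A\cap B$ is the disjoint union of the $L_i^\circ=A_i\cap B_i$. Put $\Gamma=\Gamma_2$. Using the cover by $X\times A$ and $X\times B$, define
$$\sigma:H^{p-1}(X)\to H^p(X\times\Gamma),\qquad\sigma(e)=\partial(e,0).$$
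Here and below, pull-backs along projections are omitted. We have $\partial(e_1,e_2)=\sigma(e_1-e_2)$.

\begin{lema}\label{sigma}
The map $\sigma$ is injective.
\end{lema}
\begin{proof}
If $\sigma(e)=0$, then $(e,0)=a-b$ with $a\in H^{p-1}(X\times A)$ and $b\in H^{p-1}(X\times B)$. The classes $a$ and $e+b$ glue over $X\times L_1$, so $a|_0=e+b|_\infty$. The classes $a$ and $b$ glue over $X\times L_2$, so $a|_0=b|_\infty$.
\end{proof}

Now let $X=U\cup V$ and $W=U\cap V$. Consider the open subscheme
$$\Theta=(U\times A)\cup(V\times B)\subset X\times\Gamma_k.$$
The two members of this cover meet in $\bigsqcup_iW\times L_i^\circ$. The scheme $\Theta$ contains $W\times\Gamma_k$ and the closed subschemes $\Theta_i=(U\times A_i)\cup(V\times B_i)$. The projections $\Theta_i\to X$ respect the covers.

\begin{lema}\label{normal}
Let $z\in H^p(\Theta)$ vanish on $U\times A$ and on $V\times B$. Suppose that each $z|_{\Theta_i}$ is the pull-back of $\partial e_i\in H^p(X)$, for some $e_i\in H^{p-1}(W)$. Then $z=\partial(e_1',\dots,e_k')$ with $e'_i\in H^{p-1}(W)$ and $\partial e_i'=\partial e_i$.
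\end{lema}
\begin{proof}
Write $z=\partial(w_1,\dots,w_k)$. By the Mayer--Vietoris sequence of $\Theta_i$,
$$w_i=e_i+a_i+b_i,\qquad a_i\in H^{p-1}(U\times A_i),\quad b_i\in H^{p-1}(V\times B_i).$$
Pull back $a_i-a_i|_0$ along the coordinate projection $A\to A_i$. We obtain a class on $U\times A$ that equals $a_i-a_i|_0$ on the $i$-th axis and zero on the others. So we may replace $a_i$ by $a_i|_0$ without changing $z$. In the same way we may replace $b_i$ by $b_i|_\infty$. Take $e'_i=e_i+a_i|_0+b_i|_\infty$.
\end{proof}

\begin{prop}\label{loop}
Let $G$ and $H$ be theories and let $\theta:G^q\to H^p$ be a natural map of pointed sets. There is a unique natural map of pointed sets $\Omega\theta:G^{q-1}\to H^{p-1}$ such that $\theta\circ\partial=\partial\circ\Omega\theta$ for all covers. It is additive, and it is characterized by $\sigma\circ\Omega\theta=\theta\circ\sigma$.
\end{prop}
\begin{proof}
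Let $X=U\cup V$ and $x\in G^{q-1}(W)$. Take $k=2$ and $y=\partial(x,0)\in G^q(\Theta)$. This class restricts to $\partial x$ on $\Theta_1$, to zero on $\Theta_2$, and to $\sigma x$ on $W\times\Gamma$. Since $\theta(\partial x)$ vanishes on $U$ and $V$, it has the form $\partial e_1$. So Lemma \ref{normal} applies to $\theta(y)$, with $e_2=0$. Put $e=e_1'-e_2'$. Restricting to $W\times\Gamma$, we find
\begin{equation}\label{both}
\theta(\sigma x)=\sigma e,\qquad\theta(\partial x)=\partial e.
\end{equation}
The case $U=V=X$ shows that $\theta$ maps the image of $\sigma$ into the image of $\sigma$. By Lemma \ref{sigma}, the formula $\sigma\circ\Omega\theta=\theta\circ\sigma$ then defines a natural pointed map. By \eqref{both} it satisfies $\theta\circ\partial=\partial\circ\Omega\theta$ for every cover. Conversely, this identity for the cover of $X\times\Gamma$ is the formula $\sigma\circ\Omega\theta=\theta\circ\sigma$. This gives uniqueness.

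For additivity, take $U=V=X$, $k=3$ and $y=\partial(x+x',x',0)$. This class vanishes on each $X\times L_i$. By Lemma \ref{normal}, $\theta(y)=\partial(e_1,e_2,e_3)$ with $e_i\in H^{p-1}(X)$. Restricting to the three curves $L_i\cup L_j\cong\Gamma$, we get
$$\Omega\theta(x)=e_1-e_2,\qquad\Omega\theta(x')=e_2-e_3,\qquad\Omega\theta(x+x')=e_1-e_3.\qedhere$$
\end{proof}

\subsection{The classification theorem}

\begin{theo}\label{main}
Let $H$ be a theory on a big site over $S$. The map $\Phi\mapsto(\Phi_0(\xi_n+r))_{r,n}$ is a bijection from the set of operations of degree $p$ onto
$$\Big\{(a_n^{(r)})\in\prod_{r\in\Z}\varprojlim_nH^p(\Gr_n)\ :\ a_0^{(0)}=0\Big\}.$$
For every operation, the maps $\Phi_m$ with $m\geq1$ are group morphisms.
\end{theo}
\begin{proof}
Since $\Gr_0=S$ and $\xi_0=0$, Proposition \ref{kzero} identifies the displayed set with the natural pointed maps $\Phi_0:K_0\to H^p$. By Proposition \ref{loop}, each of these belongs to exactly one operation, namely $\Phi_m=\Omega^m\Phi_0$. These maps are additive for $m\geq1$.
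\end{proof}

\begin{obs}\label{systems}
A pointed map of simplicial sheaves from $K$-theory to $\Omega^\infty\Sigma^pF$ induces an operation. On noetherian schemes of finite dimension, so does any compatible system of pointed maps from the sheaves $\Z\times\Z_\infty B_{\cdot}GL_N$, because $K_m(X)$ is the direct limit of the corresponding unstable groups \cite[Proposition 5]{GS}. So Theorem \ref{main} applies to the systems of \cite{Fel} with values in a theory, whether or not they are weakly additive.
\end{obs}

\section{Characterization of maps from a single $K$-group}

Let $t_1,\dots,t_m$ be the coordinates on $\Gm^m$, and let $\tau_m=\{t_1,\dots,t_m\}\in K_m(S\times\Gm^m)$ be their product.

\begin{theo}\label{single}
Let $H$ be a theory on a big site, or a homotopy invariant theory on the smooth site. Suppose that $H^p$ is a presheaf of $K_0$-modules, and that multiplication by $\beta$ is an injection $H^p(X)\to H^p(X\times\PP^1)$ for all $X$. Fix $m\geq0$. Then a natural map $\Phi:K_m\to H^p$ satisfying
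$$\Phi(yx)=y\,\Phi(x),\qquad y\in K_0(X),\ x\in K_m(X),$$
is determined by $\Phi(\tau_m)$.
\end{theo}

Additivity of $\Phi$ is not assumed. The case $m=0$ is trivial. Taking the difference of two maps, we assume that $m\geq1$ and $\Phi(\tau_m)=0$. We fix $x\in K_m(X)$ and show that $\Phi(x)=0$.

\subsection{Proof for a big site}
We first claim that multiplication by $\sigma(t)\in K_0(\Gm\times\Gamma)$ is an injection $H^p(X)\to H^p(X\times\Gm\times\Gamma)$, for every $X$. Suppose that $\sigma(t)h=0$. Apply Proposition \ref{loop} on $\bC(X)$ to the map $\theta(y)=yh$. We get $\sigma(\Omega\theta(t))=0$, so $\Omega\theta(t)=0$. The standard cover of $X\times\PP^1$ now gives
$$\pm\beta h=\theta(\partial t)=\partial\,\Omega\theta(t)=0.$$
Hence $h=0$, as claimed.

Let $\gamma=\sigma(1)\in K_{-1}(\Gamma)$. On $K$-theory, $\sigma$ is multiplication by $\gamma$ up to sign. So in $K_m(X\times\Gm^m\times\Gamma^m)$ we have
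\begin{equation}\label{exchange}
\sigma(t_1)\cdots\sigma(t_m)\cdot x=\pm(\gamma_1\cdots\gamma_m\,x)\cdot\tau_m .
\end{equation}
The element $\gamma_1\cdots\gamma_m\,x$ lies in $K_0$. Therefore $\sigma(t_1)\cdots\sigma(t_m)\Phi(x)=0$, and the claim gives $\Phi(x)=0$.\qed

\subsection{Proof for the smooth site}
The curve $\Gamma$ is no longer available. Let $P=S\times(\PP^1)^m$, and let $\beta_i$ be the class $\beta$ of the $i$-th factor. We will show that, on an affine bundle over $X\times_SP$, the element $\pm\beta_1\cdots\beta_mx$ is the pull-back of a universal class that lives on a smooth scheme and is killed by $\Phi$.

Let $j:P^\circ=S\times\Gm^m\to P$ be the open immersion and $i:D\to P$ its reduced complement. For a smooth $P$-scheme $T$, put $T_D=T\times_PD$ and
$$N(T)=\fib\big(K(T)\to K(T_D)\big),\qquad M(T)=\fib\big(KH(T)\to KH(T_D)\big),$$
where $KH$ is homotopy $K$-theory. As $T$ is regular, there are natural maps $N(T)\to M(T)\to KH(T)=K(T)$. They are equivalences if $T_D=\emptyset$.

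\emph{Step 1: there is a map of presheaves of spectra $\mu:\Sigma^mM\to M$ which is multiplication by $\tau_m$ when $T_D=\emptyset$.} We use two results on the stable motivic homotopy category. First, $KH$ with its products is represented by a ring spectrum $\KGL$, and $i^*\KGL_P\simeq\KGL_D$ (\cite{Cis}, \cite[Theorem 1.7]{Hoy}). Second, $j_\sharp j^*\to\mathrm{id}\to i_*i^*$ is a cofibre sequence, where $j_\sharp$ is the left adjoint of $j^*$ (the localization theorem of Morel and Voevodsky, see \cite[\S2.3]{CD}). Together they show that $M$ is represented by $j_\sharp\KGL_{P^\circ}$. Multiplication by $\tau_m$ is a map $\Sigma^m\KGL_{P^\circ}\to\KGL_{P^\circ}$. Applying $j_\sharp$ gives $\mu$, since $j^*j_\sharp=\mathrm{id}$.

For $z\in\pi_0N(T)$, let $\langle z\rangle\in K_m(T)$ be obtained by mapping $z$ to $M$, applying $\mu$, and mapping to $K$. This is natural in the $P$-scheme $T$.

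\emph{Step 2: a relative class attached to $x$.} Let $\partial^m$ be the composite of the boundaries for the standard covers of the $m$ factors $\PP^1$. View $x$ in $K_m(X\times_SP^\circ)=\pi_mN(X\times_SP^\circ)$, and put
$$z=\partial^mx\in\pi_0N(X\times_SP).$$
Maps of presheaves of spectra commute with boundaries, so
\begin{equation}\label{bott}
\langle z\rangle=\pm\partial^m(\tau_mx)=\pm\beta_1\cdots\beta_m\,x.
\end{equation}

\emph{Step 3: a classifying map for $z$.} The scheme $X\times_SP$ is regular, noetherian and separated. By \cite[Proposition 4.4]{WeiKH} there is a torsor $T\to X\times_SP$ under a vector bundle, with $T=\Spec R$ affine. It induces an isomorphism on $H^*$, by homotopy invariance and Mayer--Vietoris. Let $I\subset R$ be the ideal of $T_D$. By excision for $K_0$ \cite[II.2 and IV.1.11]{WeiK},
$$\pi_0N(T)=K_0(R,I)=\ker\big(K_0(\Z\oplus I)\to K_0(\Z)\big).$$
Hence $z|_T=[e]-[e_0]$ for some $n$, where $e_0=\mathrm{diag}(1_n,0_n)$ and $e$ is an idempotent matrix over $\Z\oplus I$ congruent to $e_0$ modulo $I$. Every connected component of $T$ meets $T_D$. So $I$ contains no non-zero idempotent, and $e$ has constant rank $n$.

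Let $G$ be the Grassmannian $\Gr_n$ over $\Z$, and let $*$ be the $\Z$-point defined by $e_0$. The matrix $e$ defines a morphism $g:T\to\Spec(\Z\oplus I)\to G$ sending $T_D$ to $*$. We have $z|_T=g^*\xi_n$, where $\xi_n$ is viewed in the summand $K_0(G,*)$ of $K_0(G)$. Let $G^\circ\cong\A^{n^2}$ be the open cell containing $*$. Then $K_0(G,*)=K_0(G,G^\circ)$.

\emph{Step 4: the universal class.} Consider the open subscheme
$$\cU=(P^\circ\times G)\cup(P\times G^\circ)\subset P\times G.$$
We have $\cU_D=D\times G^\circ$. So $\xi_n\in K_0(G,G^\circ)$ pulls back to a class $\eta\in\pi_0N(\cU)$. Put $u=\langle\eta\rangle\in K_m(\cU)$. The morphism $T\to P\times G$ given by $g$ lands in $\cU$, and it pulls $\eta$ back to $z|_T$. By \eqref{bott} it pulls $u$ back to $\pm\beta_1\cdots\beta_mx$.

On $P\times G^\circ$ the class $\eta$ vanishes, hence so does $u$. On $P^\circ\times G$ we have $u=\xi_n\tau_m$. So $\Phi(u)$ vanishes on both open sets, and it is the boundary of an element of
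$$H^{p-1}(P^\circ\times G^\circ)=H^{p-1}(P^\circ).$$
This element extends to $P^\circ\times G$, and therefore $\Phi(u)=0$. Pulling back, we get $\beta_1\cdots\beta_m\Phi(x)=0$ in $H^p(T)=H^p(X\times_SP)$. Thus $\Phi(x)=0$.\qed

\section{Morphisms with values in $K$-theory}

\subsection{Adams and lambda operations}
By Corollary \ref{extend} and Proposition \ref{loop}, the operations $\lambda^k$ and $\Psi^k$ on Grothendieck groups of vector bundles extend to operations from $K$-theory to itself, on every big site.

\begin{theo}
Let $k\geq1$.
\begin{enumerate}[(i)]
\item On a big site, an operation that agrees with $\lambda^k$ (resp.\ $\Psi^k$) on the groups $K_0(\Gr_n)$ agrees with it on $K_m(X)$, for all $m\geq0$ and all $X$.
\item Fix $m\geq0$. On a big site or on the smooth site, $\Psi^k$ is the only natural map $\Phi:K_m\to K_m[1/k]$ such that $\Phi(\tau_m)=k^m\tau_m$ and $\Phi(yx)=\Psi^k(y)\Phi(x)$ for $y\in K_0$.
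\end{enumerate}
\end{theo}
\begin{proof}
Part (i) is a case of Theorem \ref{main}. In (ii), uniqueness follows from Theorem \ref{single}, because $\Psi^k(\beta)=k\beta$. It remains to see that $\Psi^k$ has the two properties. On $K_0$ it is a ring morphism, as can be checked on quasi-affine schemes. On $K_m$ it is determined by $\sigma^m\Psi^k=\Psi^k\sigma^m$, which gives the semilinearity. Writing $\sigma(t)=[\cL]-1$, we have
$$\Psi^k\sigma(t)=[\cL^{\otimes k}]-1=\sigma(t^k)=k\,\sigma(t).$$
Since $\sigma^m\tau_m=\pm\sigma(t_1)\cdots\sigma(t_m)$, it follows that $\Psi^k\tau_m=k^m\tau_m$.
\end{proof}

By (i) and Remark \ref{systems}, these are the operations of Gillet and Soul\'e \cite{GS} on noetherian schemes of finite dimension.

\subsection{Linear maps}

\begin{cor}
Let $m,n\geq0$. On a big site or on the smooth site, every natural $K_0$-linear map $\Phi:K_m\to K_n$ is multiplication by a unique element of $K_{n-m}(S)$.
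\end{cor}
\begin{proof}
Let $\rho:K_{*+m}(X\times\Gm^m)\to K_*(X)$ be $\partial^m$ followed by the coefficient of $\beta_1\cdots\beta_m$. It is natural and $K_*(X)$-linear up to sign, and $\rho(\tau_m)=\pm1$. This gives uniqueness.

On a big site, apply $\Phi$ to \eqref{exchange} and cancel $\gamma_1\cdots\gamma_m$ by Lemma \ref{sigma}. We get $\tau_m\Phi(x)=\pm x\,\Phi(\tau_m)$. Applying $\rho$ gives $\Phi(x)=\pm\rho(\Phi(\tau_m))\,x$, with a sign that does not depend on $x$.

On the smooth site, $\Phi(\tau_m)$ vanishes on each divisor $t_i=1$, because $\tau_m$ does. By the fundamental theorem for regular schemes it equals $a\tau_m$ with $a\in K_{n-m}(S)$. Theorem \ref{single} then gives $\Phi(x)=ax$.
\end{proof}

\subsection{Maps of sheaves}
Together with \cite{AHI}, our results extend the theorems of Riou and Zanchetta to all bases and to non-divisorial schemes.

\begin{cor}
On a big site, homotopy classes of endomorphisms of the sheaf of spaces $\Omega^\infty K$ correspond bijectively to natural maps $K_0\to K_0$.
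\end{cor}
\begin{proof}
The sheaf $\Omega^\infty K$ is the Zariski sheafification of $\Z\times BGL^+$. The plus construction does not change maps into infinite loop spaces. So the space of endomorphisms is $\prod_\Z\holim_N\Omega^\infty K(B_{\cdot}GL_N)$.

By \cite[Theorem 5.3]{AHI}, the map from the infinite Grassmannian of rank $N$ quotients to $BGL_N$ is an equivalence of motivic spectra in the sense of that paper, where $K$-theory is representable over any base. So the space above is $\prod_\Z\holim_n\Omega^\infty K(\Gr_n)$. The $K_*(S)$-algebra $K_*(\Gr_n)$ is generated by the $\lambda^k\xi_n$. Hence the transition maps are surjective and there is no $\varprojlim^1$ term. Now apply Proposition \ref{kzero}.
\end{proof}

\section{Morphisms with values in cohomology}

\subsection{Chern classes and regulators}
Let $H^*(-,j)$, $j\in\Z$, be a twisted duality theory in the sense of \cite{Gil}. It is homotopy invariant and satisfies the projective bundle formula. Gillet's Chern classes $c_j$ are induced by maps of sheaves, and his Chern character $\mathrm{ch}$ is multiplicative.

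\begin{theo}\label{chern}
\leavevmode
\begin{enumerate}[(i)]
\item On a big site, for $j\geq1$, the class $c_j$ is the only operation $K_m\to H^{2j-m}(-,j)$, $m\geq0$, that gives the $j$-th Chern class on the groups $K_0(\Gr_n)$.
\item Fix $m\geq0$. On a big site or on the smooth site, $\mathrm{ch}$ is the only natural map
$$\Phi:K_m\to\prod_j\big(H^{2j-m}(-,j)\otimes\Q\big)$$
such that $\Phi(\tau_m)=\mathrm{ch}(\tau_m)$ and $\Phi(yx)=\mathrm{ch}(y)\Phi(x)$ for $y\in K_0$.
\end{enumerate}
\end{theo}
\begin{proof}
Apply Theorems \ref{main} and \ref{single}. Multiplication by $\mathrm{ch}(\beta)=c_1(\cO(1))$ is injective by the projective bundle formula.
\end{proof}

\begin{cor}
Fix $m\geq0$. On smooth complex varieties, let
$$\Phi:K_m(X)\to\prod_jH_{\mathcal D}^{2j-m}(X,\R(j))$$
be a natural map to Deligne--Beilinson cohomology, with $\Phi(yx)=\mathrm{ch}(y)\Phi(x)$ for $y\in K_0(X)$. Then $\Phi$ is a real multiple of the Beilinson regulator $\mathrm{ch}$.
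\end{cor}
\begin{proof}
The class $\Phi(\tau_m)$ vanishes on each divisor $t_i=1$. The classes with this property form a free module, with generator $\mathrm{ch}(\tau_m)$, over $\prod_iH^{2i}_{\mathcal D}(\Spec\mathbb C,\R(i))=\R$. Now apply Theorem \ref{single}.
\end{proof}

\subsection{Necessity of the hypotheses}\label{limits}

\begin{ex}[The condition on $\PP^1$]
On the Zariski site of schemes of finite type over $\Z$, embed $\Gm$ in an injective sheaf $\mathcal I$. Let $H^*=H^*(-,\mathcal I)$, which is concentrated in degree zero. Let $\Phi_1:K_1\to\mathcal I$ be the determinant, and put $\Phi_m=0$ for $m\neq1$. Boundaries are locally zero, so $\Phi_1\partial=0$, and the family commutes with $\partial$. It is not zero, although $\Phi_0=0$. It is even induced by a map of simplicial sheaves. So for the arbitrary targets allowed in \cite{Fel}, the simplicial schemes $B_{\cdot}GL_N$ cannot be replaced by schemes.
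\end{ex}

\begin{ex}[Singular schemes and linearity]
On smooth complex varieties, the weight two part of the regulator is a natural additive map
$$r:K_3(X)\to H^1_{\mathcal D}(X,\R(2))\cong H^0_{\mathrm{Zar}}(X,\R).$$
For $X=\Spec\mathbb C$ it is a multiple of the Borel regulator and is not zero. Restriction to a point with $t_1=1$ shows that $r(\tau_3)=0$. So linearity cannot be replaced by additivity in Theorem \ref{single}.

On smooth varieties $H^*_{\mathrm{Zar}}(-,\R)$ is homotopy invariant and concentrated in degree zero. As in the previous example, the family with $\Phi_3=r$ and $\Phi_m=0$ for $m\neq3$ commutes with $\partial$. So Theorem \ref{main} fails on the smooth site.
\end{ex}

We do not know whether homotopy invariance is needed in the smooth case of Theorem \ref{single}.

\begin{thebibliography}{AHI25}

\bibitem[AHI25]{AHI}
T.~Annala, M.~Hoyois and R.~Iwasa, \emph{Algebraic cobordism and a Conner--Floyd isomorphism for algebraic K-theory}, J. Amer. Math. Soc. \textbf{38} (2025); arXiv:2303.02051.

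\bibitem[AI22]{AI}
T.~Annala and R.~Iwasa, \emph{Motivic spectra and universality of $K$-theory}, arXiv:2204.03434.

\bibitem[CD19]{CD}
D.-C.~Cisinski and F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer Monographs in Mathematics, Springer, 2019.

\bibitem[Cis13]{Cis}
D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. (2) \textbf{177} (2013), 425--448.

\bibitem[DW80]{DW}
B.~H.~Dayton and C.~A.~Weibel, \emph{$K$-theory of hyperplanes}, Trans. Amer. Math. Soc. \textbf{257} (1980), 119--141.

\bibitem[Fel11]{Fel}
E.~Feliu, \emph{On uniqueness of characteristic classes}, J. Pure Appl. Algebra \textbf{215} (2011), 1223--1242; arXiv:math/0606244.

\bibitem[Gil81]{Gil}
H.~Gillet, \emph{Riemann--Roch theorems for higher algebraic $K$-theory}, Adv. in Math. \textbf{40} (1981), 203--289.

\bibitem[GK26]{GK}
A.~G.~Gorinov and E.~S.~Kosolapov, \emph{Affine models for Noetherian schemes}, arXiv:2605.25249.

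\bibitem[GS99]{GS}
H.~Gillet and C.~Soul\'e, \emph{Filtrations on higher algebraic $K$-theory}, Proc. Sympos. Pure Math., vol.~67, Amer. Math. Soc., 1999, pp.~89--148.

\bibitem[Hoy20]{Hoy}
M.~Hoyois, \emph{Cdh descent in equivariant homotopy $K$-theory}, Doc. Math. \textbf{25} (2020), 457--482.

\bibitem[KZ21]{KZ}
B.~K\"ock and F.~Zanchetta, \emph{Comparison of exterior power operations on higher $K$-theory of schemes}, arXiv:2110.06599.

\bibitem[Rio10]{Rio}
J.~Riou, \emph{Algebraic $K$-theory, $\mathbf A^1$-homotopy and Riemann--Roch theorems}, J. Topol. \textbf{3} (2010), 229--264.

\bibitem[Sch05]{Sch}
K.~Schwede, \emph{Gluing schemes and a scheme without closed points}, Contemp. Math., vol.~386, Amer. Math. Soc., 2005, pp.~157--172.

\bibitem[TT90]{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of schemes and of derived categories}, The Grothendieck Festschrift III, Birkh\"auser, 1990, pp.~247--435.

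\bibitem[Wei89]{WeiKH}
C.~A.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math., vol.~83, Amer. Math. Soc., 1989, pp.~461--488.

\bibitem[Wei13]{WeiK}
C.~A.~Weibel, \emph{The $K$-book}, Graduate Studies in Mathematics, vol.~145, Amer. Math. Soc., 2013.

\bibitem[Zan21]{Zan}
F.~Zanchetta, \emph{Unstable operations on $K$-theory for singular schemes}, Adv. Math. \textbf{384} (2021), 107716.

\end{thebibliography}

\end{document}
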